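\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ho}{\mathsf{H}}
\DeclareMathOperator{\ho}{\mathsf{h}}
\DeclareMathOperator{\VB}{\mathsf{VB}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
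\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The embedding theorem for tautological bundles]{A Short Proof of the
Embedding Theorem for Tautological Bundles on Symmetric Products of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug proved that $E\mapsto E^{[n]}$ embeds the moduli space of stable bundles of
coprime rank and degree and of slope outside $[-1,n-1]$ on a curve $X$ into the
moduli space of stable bundles on $X^{(n)}$. We give a short proof. In positive
genus, one short exact sequence shows that a pull-back and a push-forward turn
the dual of $E^{[n]}$ into the direct sum of $E^\vee$ and a trivial bundle,
naturally in $E$. Hence $E^{[n]}$ determines $E$, and
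$\Ext^1(E,F)\to\Ext^1(E^{[n]},F^{[n]})$ is injective, for arbitrary vector
bundles $E$ and $F$. The first statement also answers a question of Krug and
Rennemo.
\end{abstract}

\maketitle

\section{Introduction}

Tautological bundles on symmetric products of curves go back to Schwarzenberger
\cite{Schw} and Mattuck \cite{Mat}. Later work asks how much of a bundle on the
curve is retained by its tautological bundle: its stability \cite{Krug-stab},
its isomorphism class \cite{BN12, BN17, KR}, and its deformations
\cite{Krug-ext}.

Consider a smooth complex projective curve $X$ of genus $g$ and the variety
$X^{(n)}$ of effective divisors of degree $n$ on it. A vector bundle $E$ on $X$
gives rise to the tautological bundle $E^{[n]}$ on $X^{(n)}$, with fibre
$\Ho^0(E_{\mid D})$ over the divisor $D$. Write $\cM_X(d,r)$ for the moduli
space of stable bundles of degree $d$ and rank $r$ on $X$, and $\cM_{X^{(n)}}$
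for the moduli space of bundles on $X^{(n)}$ which are slope stable for the
ample class $H=[x+X^{(n-1)}]$. By \cite{Krug-stab}, the construction takes the
first space to the second as soon as $d\notin[-r,(n-1)r]$. The purpose of this
paper is to give a simple proof of the following theorem of Krug.

\begin{theorem}[{\cite[Thm.\ 1.2]{Krug-ext}}]\label{thm:main}
Let $X$ be of any genus, and let $n,r\in\IN$ and $d\in\IZ$ satisfy
$\gcd(d,r)=1$ and $d\notin[-r,(n-1)r]$. Then $[E]\mapsto[E^{[n]}]$ is a closed
embedding
\[
 \phi\colon \cM_X(d,r)\hookrightarrow \cM_{X^{(n)}}\,.
\]
\end{theorem}

What has to be shown is that $\phi$ is injective on points and on tangent
vectors. For points, \cite{Krug-ext} quotes the reconstruction theorems of
\cite{BN12} and \cite{KR}. For tangent vectors, it resolves the pull-back of
$E^{[n]}$ to $X^n$ by an $\sym_n$-equivariant complex with $n$ terms, and
analyses the resulting spectral sequence for $\Ext^*(E^{[n]},F^{[n]})$. Both
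steps treat $g=1$ and $g\ge2$ separately.

We obtain both injectivity statements from one observation. Let
$a\colon X\times X^{(n-1)}\to X$ be the projection and
$b\colon X\times X^{(n-1)}\to X^{(n)}$ the addition map. For $g\ge1$, there is
an isomorphism
\begin{equation}\label{eq:intro}
 a_*b^*\bigl(E^{[n]\vee}\bigr)\cong E^\vee\oplus(\text{a trivial bundle})
\end{equation}
which is natural in $E$; see Proposition~\ref{prop:key}. Its proof needs one
short exact sequence and the fact that $\ho^0(\reg_X(x))=1$ for every point
$x\in X$. No equivariant sheaves, derived categories, spectral sequences, or
earlier reconstruction theorems are involved. As a formal consequence of
\eqref{eq:intro}, we get more than Theorem~\ref{thm:main} requires.

\begin{theorem}[Propositions \ref{prop:points} \& \ref{prop:ext}]\label{thm:inj}
Let $g\ge1$ and $n\in\IN$, and let $E$ and $F$ be arbitrary vector bundles on $X$.
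\begin{enumerate}
\item If $E^{[n]}\cong F^{[n]}$, then $E\cong F$.
\item The map $(-)^{[n]}\colon\Ext^1(E,F)\to\Ext^1(E^{[n]},F^{[n]})$ is injective.
\end{enumerate}
\end{theorem}

Part (ii) is proved in \cite{Krug-ext} for $E=F$ simple and non-trivial. Part
(i) was known for $g=1$ by \cite{KR}. For $g\ge 2$, it was known for semi-stable
bundles \cite{BN12} and, more generally, under a bound on the
Harder--Narasimhan slopes \cite{BN17}. The general case is posed as a question
in the introduction of \cite{KR}.

The proofs of Theorems \ref{thm:main} and \ref{thm:inj} end with
Section~\ref{sect:ext}. In Section~\ref{sect:further}, we show that the same
exact sequence also gives short proofs of Theorems 1.1 and 1.3 of
\cite{Krug-ext}, on the simplicity of $E^{[n]}$ and on $\Ext^1(L^{[n]},L^{[n]})$
for line bundles. We do not revisit the formulae involving Koszul cohomology
or the results on singular points of $\cM_{X^{(n)}}$ in that paper.

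Several of our ingredients have appeared before. The exact sequence
\eqref{eq:ses} is well known; pull-backs of it are used in
\cite[Sect.\ 3]{BN12} and \cite[Prop.\ 1.5]{Krug-stab}. Recovering $E$ by a
functor in the opposite direction is the approach of \cite{KR} in dimension at
least two, and the Krull--Schmidt theorem is used there too. The closest model
for \eqref{eq:intro} is \cite[Thm.\ 1.6]{Krug-quot}, which computes the
composition of the tautological functor with its right adjoint for punctual
Quot schemes of bundles of rank at least two; see also \cite{BDKP} for
reconstruction results on Quot schemes. Symmetric products are the case of rank
one, which is excluded in \cite{Krug-quot}. Our contribution is to notice that,
in this case, positive genus forces the push-forward of the dual of
\eqref{eq:ses} to split naturally.

\section{Preliminaries}

\subsection{Notation and conventions}

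All schemes are locally of finite type over $\IC$, and $X$ is a connected smooth
projective curve of genus $g$. The symbols $\VB(M)$ and $\Coh(M)$ stand for the
categories of vector bundles and of coherent sheaves on $M$, and $\IN$ for the
positive integers. We abbreviate $(E^{[n]})^\vee$ to $E^{[n]\vee}$. Theorems
\ref{thm:main} and \ref{thm:inj} are trivial for $n=1$, so we assume $n\ge2$
from now on.

\subsection{Tautological bundles}

Set $\Xi:=X\times X^{(n-1)}$ and consider the morphisms
\[
 a\colon \Xi\to X\quad,\quad b\colon\Xi\to X^{(n)}\quad,\quad c\colon \Xi\to X^{(n-1)}
\]
which send $(x,D)$ to $x$, $x+D$, and $D$, respectively. The map $(a,b)$
identifies $\Xi$ with the universal divisor $\Xi_n\subset X\times X^{(n)}$. In
particular, $b$ is finite and flat of degree $n$, and
\[
 E^{[n]}:=b_*a^*E
\]
defines an exact functor $\VB(X)\to\VB(X^{(n)})$ which multiplies ranks by $n$.
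Push-forward along a finite morphism commutes with base change. So, if
$f\colon T\to X^{(n)}$ classifies the family of divisors $\cD\subset X\times T$,
then, naturally in $E$,
\begin{equation}\label{eq:basechange}
 f^*E^{[n]}\cong\pr_{T*}(\reg_{\cD}\otimes\pr_X^*E)\,.
\end{equation}
The variety $\Xi$ itself contains the universal divisor of degree $n-1$,
\[
 Z:=\Xi_{n-1}=\{(x,D)\mid x\in D\}\subset\Xi\,.
\]
We denote the canonical section of $\reg_\Xi(Z)$ by $s$.

\subsection{The induced morphism of moduli spaces}

The statement of Theorem~\ref{thm:main} presupposes the following result
\cite[Thm.\ 0.1]{Krug-stab}: \emph{if $E\in\VB(X)$ is stable of slope
$\mu(E)\notin[-1,n-1]$, then $E^{[n]}$ is $H$-slope stable.} As in
\cite{Krug-ext}, its only role is to ensure that $\phi$ is defined.

We also recall some standard facts on moduli spaces; see
\cite[Sect.\ 4.3, 4.5, 4.6]{HL}. The scheme $\cM_{X^{(n)}}$ is a disjoint union
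of quasi-projective schemes. For $\gcd(d,r)=1$, the scheme $\cM_X(d,r)$ is
projective and has a universal bundle $\cU$. The tangent space of either moduli
space at a point $[V]$ is $\Ext^1(V,V)$, where a deformation $\cV$ of $V$ over
the dual numbers $\IC[\eps]$ corresponds to the extension
$0\to V\xrightarrow{\eps}\cV\to V\to0$.

The next statement is formal; compare \cite[Sect.\ 2.4]{Krug-ext}.

\begin{prop}\label{prop:phi}
Under the assumptions of Theorem~\ref{thm:main}, $[E]\mapsto[E^{[n]}]$ defines a
proper morphism $\phi$, whose differential at $[E]$ is
$(-)^{[n]}\colon\Ext^1(E,E)\to\Ext^1(E^{[n]},E^{[n]})$.
\end{prop}

\begin{proof}
For a scheme $T$ and $\cE\in\VB(T\times X)$, set
$\cE^{[n]}:=(\id_T\times b)_*(\id_T\times a)^*\cE$. As $b$ is finite and flat,
this is a vector bundle whose formation commutes with base change in $T$. We
let $\phi$ be the classifying morphism of $\cU^{[n]}$. It is proper because its
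source is projective and its target is separated.

By base change, $\phi$ sends the tangent vector given by a deformation $\cE$ of
$E$ over $T=\Spec\IC[\eps]$ to the one given by $\cE^{[n]}$. Regard $\cE$ as a
vector bundle on $X$ with an endomorphism $\eps$. Then $\cE^{[n]}$ is its
tautological bundle, with the endomorphism $\eps^{[n]}$. So the extension
attached to $\cE^{[n]}$ is the image under $(-)^{[n]}$ of the extension attached
to $\cE$.
\end{proof}

\begin{remark}\label{rem:suffice}
A proper morphism which is injective on closed points is finite. If it is also
injective on tangent spaces, it is a closed embedding by Nakayama's lemma; see
\cite[Lem.\ II.7.4]{Har}. Hence, for $g\ge1$, Theorem~\ref{thm:main} follows
from Theorem~\ref{thm:inj}. For $g=0$, every vector bundle is a sum of line
bundles. Thus $\cM_X(d,r)$ is either empty or consists of the single point
$[\reg(d)]$, with tangent space $\Ho^1(\reg_{\IP^1})=0$, and both injectivity
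conditions hold trivially.
\end{remark}

\section{Pull-back and push-forward along the universal divisor}\label{sect:key}

For the rest of the paper, let $g\ge1$.

\begin{lemma}\label{lem:ses}
For $E\in\VB(X)$, there are an exact sequence of vector bundles
\begin{equation}\label{eq:ses}
 0\to (a^*E)(-Z)\xrightarrow{\,i\,} b^*E^{[n]}\to c^*E^{[n-1]}\to0
\end{equation}
and a morphism $e\colon b^*E^{[n]}\to a^*E$, both natural in $E$, such that
$e\circ i$ is multiplication by $s$.
\end{lemma}

Over a point $(x,D)$, the two maps leaving $b^*E^{[n]}$ restrict a section of
$E_{\mid x+D}$ to $D$ and to $x$.

\begin{proof}
Write the points of $X\times\Xi$ as $(y,x,D)$. The morphisms $a$, $c$, and $b$
classify the families of divisors
\[
 \Gamma=\{y=x\}\quad,\quad \Gamma'=(\id_X\times c)^*\Xi_{n-1}=\{y\in D\}
 \quad,\quad\Gamma+\Gamma'\,,
\]
respectively. The projection $\Gamma\to\Xi$ is an isomorphism which identifies
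$\Gamma'_{\mid\Gamma}$ with $Z$. As for any sum of two effective Cartier
divisors, we have an exact sequence
\[
 0\to\reg_\Gamma(-\Gamma')\to\reg_{\Gamma+\Gamma'}\to\reg_{\Gamma'}\to0\,.
\]
Its first map, followed by the restriction
$\reg_{\Gamma+\Gamma'}\to\reg_\Gamma$, is the inclusion
$\reg_\Gamma(-\Gamma')\subset\reg_\Gamma$. Tensor these maps with the pull-back
of $E$ from the first factor and push them forward to $\Xi$. Exactness is
preserved since all supports are finite over $\Xi$, and \eqref{eq:basechange}
identifies the terms.
\end{proof}

\begin{lemma}\label{lem:push}
The map $\reg_X\to a_*\reg_\Xi(Z)$ given by $s$ is an isomorphism.
\end{lemma}

\begin{proof}
On the fibre $a^{-1}(x)=X^{(n-1)}$, the section $s$ is non-zero and cuts out
the divisor $Z_x=\{D\mid x\in D\}$. The pull-back of $\reg(Z_x)$ along the
surjection $X^{n-1}\to X^{(n-1)}$ is $\reg_X(x)^{\boxtimes (n-1)}$. Since
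$g\ge1$, we get
\[
 1\le\ho^0\bigl(\reg(Z_x)\bigr)\le\ho^0\bigl(\reg_X(x)\bigr)^{n-1}=1\,.
\]
By Grauert's theorem \cite[Cor.\ III.12.9]{Har}, the sheaf $a_*\reg_\Xi(Z)$ is
a line bundle with fibres $\Ho^0(\reg(Z_x))$, and $s$ generates each of these
fibres.
\end{proof}

We now consider the contravariant functor
\[
 \Psi\colon\VB(X^{(n)})\to\Coh(X)\quad,\quad\Psi(V):=a_*b^*(V^\vee)\,.
\]

\begin{prop}\label{prop:key}
There is an isomorphism, natural in $E\in\VB(X)$,
\[
 \Psi(E^{[n]})\cong E^\vee\oplus\bigl(\Ho^0(E^{[n-1]\vee})\otimes\reg_X\bigr)\,.
\]
\end{prop}

\begin{proof}
Dualise \eqref{eq:ses} and apply $a_*$. By flat base change and the projection
formula, the result is an exact sequence
\[
 0\to\Ho^0(E^{[n-1]\vee})\otimes\reg_X\to\Psi(E^{[n]})
 \xrightarrow{a_*i^\vee}E^\vee\otimes a_*\reg_\Xi(Z)\,.
\]
We also have the natural map
$a_*e^\vee\colon E^\vee=a_*a^*E^\vee\to\Psi(E^{[n]})$. The composition
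$a_*i^\vee\circ a_*e^\vee$ is multiplication by $s$, hence an isomorphism by
Lemma~\ref{lem:push}. So $a_*e^\vee$ embeds $E^\vee$ as a complement of the
kernel of $a_*i^\vee$.
\end{proof}

\section{Isomorphisms and extensions of tautological bundles}\label{sect:ext}

Let $E,F\in\VB(X)$ be arbitrary.

\begin{prop}\label{prop:points}
If $E^{[n]}\cong F^{[n]}$, then $E\cong F$.
\end{prop}

\begin{proof}
Applying $\Psi$ and Proposition~\ref{prop:key} gives
$E^\vee\oplus\reg_X^{\oplus k}\cong F^\vee\oplus\reg_X^{\oplus \ell}$ for some
$k,\ell\ge0$. We have $k=\ell$ because $n\rank E=n\rank F$. By the
Krull--Schmidt theorem \cite{At}, the indecomposable summands of a vector bundle
on $X$ are unique up to isomorphism and order. So we can cancel
$\reg_X^{\oplus k}$.
\end{proof}

\begin{prop}\label{prop:ext}
The linear map $(-)^{[n]}\colon\Ext^1(E,F)\to\Ext^1(E^{[n]},F^{[n]})$ is
injective.
\end{prop}

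\begin{proof}
Let $0\to F\to G\xrightarrow{p}E\to0$ represent a class in the kernel. Then
there is a map $\sigma\colon E^{[n]}\to G^{[n]}$ with $p^{[n]}\circ\sigma=\id$.
Let $u_E\colon E^\vee\to\Psi(E^{[n]})$ and $v_E\colon\Psi(E^{[n]})\to E^\vee$ be
the inclusion and the projection given by Proposition~\ref{prop:key}. By
naturality of $u$,
\[
 \bigl(v_E\circ\Psi(\sigma)\circ u_G\bigr)\circ p^\vee
 =v_E\circ\Psi(\sigma)\circ\Psi(p^{[n]})\circ u_E=v_E\circ u_E=\id_{E^\vee}\,.
\]
Dualising gives a right-inverse of $p$, so the class is zero.
\end{proof}

This proves Theorem~\ref{thm:inj} and, by Remark~\ref{rem:suffice},
Theorem~\ref{thm:main}.

\begin{remark}
The last proof is the usual Maschke argument for separable functors; see
\cite{NVV}. Positive genus entered only through Lemma~\ref{lem:push}. It cannot
be dropped, as Proposition~\ref{prop:points} fails on $\IP^1$ by
\cite[Sect.\ 2.1]{BN17}.
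\end{remark}

\section{Further consequences of the exact sequence}\label{sect:further}

Nothing in this section is needed for the results above. Since $b$ is finite
and flat, adjunction gives
\begin{equation}\label{eq:adj}
 \Ext^k(E^{[n]},F^{[n]})\cong\Ext^k(b^*E^{[n]},a^*F)\,.
\end{equation}
To combine this with \eqref{eq:ses}, we need the cohomology of duals of
tautological bundles.

\begin{lemma}\label{lem:dual}
For all $k$, we have
$\Ho^k(E^{[n]\vee})\cong\Ho^k\bigl(\Xi,(a^*E^\vee)(Z)\bigr)$. In particular,
$\Ho^0(E^{[m]\vee})\cong\Ho^0(E^\vee)$ for every $m\in\IN$.
\end{lemma}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem:ses}, the embedding $(a,b)$ is
the restriction of $\id_X\times b$ to $\Gamma\cong\Xi$. Hence, the normal bundle
of $\Xi_n\subset X\times X^{(n)}$ is
$\reg(\Gamma+\Gamma')_{\mid\Gamma}\cong (a^*\omega_X^{-1})(Z)$, and the
adjunction formula gives $\omega_b\cong\reg_\Xi(Z)$. Duality for the finite flat
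morphism $b$ now yields $E^{[n]\vee}\cong b_*\bigl((a^*E^\vee)(Z)\bigr)$, which
proves the first claim. The second is trivial for $m=1$, and follows from the
first and Lemma~\ref{lem:push} for $m\ge2$.
\end{proof}

\subsection{Simple bundles}

The second part of the following theorem is \cite[Thm.\ 1.1]{Krug-ext}.

\begin{theorem}\label{thm:simple}
For $g\ge1$, $n\ge2$, and all $E,F\in\VB(X)$, we have
\[
 \Hom(E^{[n]},F^{[n]})\cong\Hom(E,F)\oplus\bigl(\Ho^0(E^\vee)\otimes\Ho^0(F)\bigr)\,.
\]
In particular, if $E\not\cong\reg_X$ is simple, then so is $E^{[n]}$.
\end{theorem}

\begin{proof}
By \eqref{eq:adj} and the projection formula, the left side is
$\Ho^0(\Psi(E^{[n]})\otimes F)$. So the formula follows from
Proposition~\ref{prop:key} and Lemma~\ref{lem:dual}. Suppose that $E$ is simple
and that there are non-zero maps $E\to\reg_X$ and $\reg_X\to E$. The second one
is injective, so the composition $E\to E$ is non-zero, hence invertible. Then
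$\reg_X\to E$ is also surjective, and $E\cong\reg_X$.
\end{proof}

\subsection{Line bundles on non-hyperelliptic curves}

In this subsection, $X$ is non-hyperelliptic of genus $g\ge3$. This means that
the canonical map $\kappa\colon X\to\IP^{g-1}$ to the space of lines in
$\Ho^1(\reg_X)=\Ho^0(\omega_X)^\vee$ is a closed embedding. By Max Noether's
theorem \cite[p.\ 117]{ACGH}, the multiplication map
$\Ho^0(\omega_X)^{\otimes2}\to\Ho^0(\omega_X^2)$ is then surjective. Direct
image computations like the next one are familiar from the study of secant
varieties; see e.g.\ \cite{ENP}.

\begin{lemma}\label{lem:R1}
\leavevmode
\begin{enumerate}
\item We have $\Ho^1(\reg_\Xi)\cong\Ho^1(\reg_X)^{\oplus2}$, and
$s\colon\Ho^k(\reg_\Xi)\to\Ho^k(\reg_\Xi(Z))$ is bijective for $k=0,1$.
\item If $L$ is a line bundle on $X$ with $\deg L\ge2$ and $\Ho^0(L)\neq0$, then
$\Ho^1(L^{[m]\vee})\cong\Ho^1(L^\vee)$ for every $m\in\IN$.
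\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\sym_{n-1}$-invariants in the K\"unneth formula on $X^{n-1}$, and using
$\ho^0(\reg_X(x))=1$, we identify the map
$s\colon\Ho^1(\reg_{X^{(n-1)}})\to\Ho^1(\reg(Z_x))$ with the natural map
$\Ho^1(\reg_X)\to\Ho^1(\reg_X(x))$. In particular,
$\Ho^1(\reg_\Xi)\cong\Ho^1(\reg_X)^{\oplus2}$. By Serre duality, this natural
map is surjective and its kernel is the line $\kappa(x)$. By Grauert's theorem,
$N:=R^1a_*\reg_\Xi(Z)$ is therefore a vector bundle, and
$s\colon R^1a_*\reg_\Xi\to N$ is the quotient map in the pull-back under
$\kappa$ of the Euler sequence:
\[
 0\to\omega_X^{-1}\to\Ho^1(\reg_X)\otimes\reg_X\to N\to0\,.
\]
The induced map $\Ho^1(\omega_X^{-1})\to\Ho^1(\reg_X)^{\otimes2}$ is dual to the
multiplication map above, hence injective. So $\Ho^1(\reg_X)\to\Ho^0(N)$ is
bijective. For every $G\in\VB(X)$, Lemma~\ref{lem:push} puts the Leray sequence
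of $a$ into the form
\begin{equation}\label{eq:leray}
 0\to\Ho^1(G)\to\Ho^1\bigl(\Xi,(a^*G)(Z)\bigr)\to\Ho^0(G\otimes N)\to0\,.
\end{equation}
Multiplication by $s$ maps the Leray sequence of $\reg_\Xi$ to the case
$G=\reg_X$ of \eqref{eq:leray}, and is bijective on the outer terms. This proves
(i) for $k=1$. The case $k=0$ follows from Lemma~\ref{lem:push}.

The section of $N$ given by $0\neq v\in\Ho^1(\reg_X)$ has zero scheme
$\kappa^{-1}([v])$, which is of length at most one. Writing $L=\reg_X(D)$ with
$D$ effective of degree at least two, we conclude that
$\Ho^0(L^\vee\otimes N)=0$. For $m\ge2$, part (ii) now follows from
Lemma~\ref{lem:dual} and \eqref{eq:leray}, applied with $n=m$ and $G=L^\vee$.
For $m=1$ it is trivial.
\end{proof}

\begin{theorem}[{\cite[Thm.\ 1.3]{Krug-ext}}]
Let $X$ be non-hyperelliptic of genus $g\ge3$, let $n\ge2$, and let $L$ be a
line bundle with $\deg L\notin\{0,1\}$. Then
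\[
 \Ext^1(L^{[n]},L^{[n]})\cong\Ho^1(\reg_X)^{\oplus2}
 \oplus\bigl(\Ho^0(L)\otimes\Ho^1(L^\vee)\bigr)
 \oplus\bigl(\Ho^1(L)\otimes\Ho^0(L^\vee)\bigr)\,.
\]
For $d=\deg L\ge2$, this space has dimension $2g+(d+g-1)\ho^0(L)$, which is
strictly increasing in $\ho^0(L)$.
\end{theorem}

\begin{proof}
Apply $\Ext^*(-,a^*L)$ to the case $E=L$ of \eqref{eq:ses}. The maps
\[
 i^*\colon\Ext^k(b^*L^{[n]},a^*L)\to\Ho^k(\reg_\Xi(Z))
\]
are surjective for $k=0,1$, since $i^*\circ e^*$ is the bijection of
Lemma~\ref{lem:R1}(i). By \eqref{eq:adj} and the K\"unneth formula, we get an
exact sequence
\[
 0\to\bigoplus_{p+q=1}\Ho^p(L)\otimes\Ho^q(L^{[n-1]\vee})
 \to\Ext^1(L^{[n]},L^{[n]})\to\Ho^1(\reg_X)^{\oplus2}\to0\,.
\]
In the first term, we may replace $L^{[n-1]\vee}$ by $L^\vee$. For $q=0$, this
is Lemma~\ref{lem:dual}. For $q=1$, either $\Ho^0(L)=0$, or $\deg L\ge2$ and
Lemma~\ref{lem:R1}(ii) applies. The dimension is given by Riemann--Roch.
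\end{proof}

\end{document}
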